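\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\Power}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dnR}{{\downarrow_{\R}}}
\newcommand{\dnW}{{\downarrow_{\preceq}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Retracts of posets: a short proof]{Retracts of posets: a short proof that the chain-gap property does not imply the selection property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rival and Wille showed that the retracts of products of chains are the posets having both the chain-gap property and the selection property. Duffus, Laflamme and Pouzet proved that the lattice generated by a Sierpinskization of an $\aleph_1$-dense set of reals has the first property and lacks the second. We give a short proof of their theorem, directly from the definitions, and do the same for their result that $\Power(E)/\Fin$ lacks the chain-gap property. Our argument also answers their question about $\kappa$-dense sets of reals.
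\end{abstract}

\maketitle

\section{Introduction}

Call a poset $P$ a \emph{retract} of a poset $Q$ if the identity of $P$ factors through $Q$ by order-preserving maps. The retracts of products of chains form one of the \emph{order varieties} of Duffus and Rival \cite{DR}. Rival and Wille \cite{RW} proved that its members are the posets with the \emph{chain-gap property} and the \emph{selection property}, both recalled in Section~2. They found that the second property does not imply the first, and asked about the converse. Their example of a lattice without the selection property was the power set of $\omega_1$ modulo finite sets. Duffus, Laflamme and Pouzet showed that this example cannot decide the question.

\begin{theorem}[\cite{DLP}]\label{fin}
For every infinite set $E$, the chain-gap property fails in $\Power(E)/\Fin$.
\end{theorem}

Their main result decides it with another lattice. Let $\Si$ be a set of $\aleph_1$ reals, with the usual order $\leq_\R$. Assume that $\Si$ has no end points and is \emph{$\aleph_1$-dense}: between any two of its points lie $\aleph_1$ others. Fix a well-ordering $\preceq$ of $\Si$ of type $\omega_1$, and write $x\leq y$ when both $x\leq_\R y$ and $x\preceq y$. The poset $(\Si,\leq)$ is a \emph{Sierpinskization} of $\Si$. Let $L(\Si,\leq)$ be the closure, under binary unions and intersections, of the family of sets $\dn x:=\{y\in\Si: y\leq x\}$, $x\in\Si$.

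\begin{theorem}[\cite{DLP}]\label{main}
In the lattice $L(\Si,\leq)$ the chain-gap property holds and the selection property fails.
\end{theorem}

Our purpose is to prove Theorem~\ref{main} simply. The only earlier proof we know is that of \cite{DLP}. There, chains of type $\omega_1$ are excluded by means of a $\Delta$-system. For the chain-gap property, the lattice is split into a prime ideal and a prime filter. The filter is treated by results of Pouzet and Rival \cite{PR}, and the ideal by a case analysis producing the regular irreducible gaps of Duffus and Pouzet \cite{DP}.

We need none of these tools. We exclude chains of type $\omega_1$ by looking at the complement of their union. A gap is either preserved by one of the two given linear orders, or witnessed by two sequences of points of $\Si$, which define a map into $\omega\oplus\omega^*$. The condition imposed on these sequences is stable under unions and intersections, so it only has to be checked on the generators $\dn x$.

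Several ideas are taken from \cite{DLP}: the gap used for Theorem~\ref{fin}, the derivation of an $\omega_1$-sequence from a selection map, the use of countable coinitial sets of reals, and the choice of the first stage of the well-ordering at which a set can no longer be covered.

The paper \cite{DLP} ends by asking whether the chain-gap property persists when $\aleph_1$ is replaced by a larger cardinal. A short addition to our proof shows that it does.

\begin{theorem}\label{kappa}
Let $\aleph_0<\kappa\leq 2^{\aleph_0}$. If $\Si$ is a $\kappa$-dense set of $\kappa$ reals without end points and $\preceq$ has type $\kappa$, then $L(\Si,\leq)$ has the chain-gap property.
\end{theorem}

\section{Preliminaries}

Let $A$ and $B$ be subsets, possibly empty, of a poset $P$. The pair $(A,B)$ is a \emph{pregap} if $a\leq b$ for all $a\in A$ and $b\in B$. An element of $P$ \emph{separates} the pregap if it is an upper bound of $A$ and a lower bound of $B$. A pregap is \emph{separable} if it has such an element, and is a \emph{gap} if it has none.

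\begin{definition}
\begin{enumerate}
\item $P$ has the \emph{selection property} if one can choose, for each separable pregap $(A,B)$, a separating element $\varphi(A,B)$ in such a way that $\varphi$ is order-preserving.
\item A chain $C$ \emph{preserves} a gap $(A,B)$ of $P$ if $(g[A],g[B])$ is a gap of $C$ for some order-preserving $g:P\to C$. If every gap is preserved by a chain, $P$ has the \emph{chain-gap property}.
\end{enumerate}
\end{definition}

Item (1) refers to the usual quasiorder on pregaps. We need it only for pregaps with empty second term, where $(A,\emptyset)\leq(A',\emptyset)$ means that each member of $A$ lies below a member of $A'$.

``Countable'' includes finite and empty, monotone sequences may have repeated terms, and ``almost all'' means all but finitely many. We write $L$ for $L(\Si,\leq)$ and set
\[
\dnR x:=\{y\in\Si:y\leq_\R x\},\qquad \dnW x:=\{y\in\Si:y\preceq x\},
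\]
so that $\dn x=\dnR x\cap\dnW x$. By distributivity, each member of $L$ is a finite union of sets of the form $\dn x_1\cap\dots\cap\dn x_k$ with $k\geq1$. We shall use three elementary facts.

\begin{enumerate}
\item[(F1)] Every set of reals has a countable cofinal subset and a countable coinitial subset. Hence a monotone $\omega_1$-sequence of reals is eventually constant.
\item[(F2)] For $r,\gamma\in\Si$ there is $z\in\Si$ with $r\leq_\R z$ and $\gamma\preceq z$. Indeed, uncountably many points satisfy the first condition and only countably many fail the second.
\item[(F3)] $\emptyset\in L$. Indeed, if $y$ is the $\preceq$-least point of $\Si$ and $x<_\R y$, then $\dn x\cap\dn y=\emptyset$.
\end{enumerate}

\section{Proof of Theorem \ref{fin}}

This section is not needed for the later ones. We work in $\Power(E)$, quasiordered by inclusion modulo finite sets, and assume that $E$ contains the tree of finite binary sequences. For $f\in2^\omega$, let $[f]\subseteq E$ be the set of finite initial segments of $f$. Let $Q\subseteq 2^\omega$ be the countable set of eventually zero sequences, and put
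\[
A:=\{[f]:f\in Q\},\qquad B:=\{E\setminus[h]:h\in 2^\omega\setminus Q\}.
\]
Distinct branches have finite intersection, so $(A,B)$ is a pregap. If $X$ is an upper bound of $A$, every finite sequence can be extended by zeros to a member of $X$. Doing this, appending a $1$, and repeating, we obtain $h\notin Q$ with $[h]\cap X$ infinite. Thus $(A,B)$ is a gap.

Suppose that an order-preserving map $g$ into a chain preserves this gap. Choose $f_n\in Q$ such that the sequence $g([f_n])$ is increasing and cofinal in $g[A]$. Passing to a subsequence, we may assume that $f_n$ converges to some $f$ in the compact space $2^\omega$. Let $Z:=\bigcup_n[f_n]$; then $g(Z)$ is an upper bound of $g[A]$.

Let $h\notin Q\cup\{f\}$, and let $h$ and $f$ differ at the place $k$. Then $h$ differs from every $f_n$, and from almost all of them at $k$, so $[h]\cap Z$ is finite. Hence $g(Z)\leq g(b)$ for all $b\in B$ with at most one exception. But $g[B]$ has no least element, since such an element would separate $(g[A],g[B])$. So there is no exception, and $g(Z)$ separates $(g[A],g[B])$, a contradiction. \qed

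\section{Proof of Theorem \ref{main}}

\noindent{\bf Part 1:} The selection property fails in $L$.

\begin{proposition}\label{union}
The union of an increasing sequence $(X_\alpha)_{\alpha<\omega_1}$ of members of $L$ is countable. In particular, $L$ has no chain of type $\omega_1$.
\end{proposition}

To see that this suffices, fix $r\in\Si$ and put $A_\gamma:=\{\dn x: x\leq_\R r,\ x\preceq\gamma\}$ for $\gamma\in\Si$. By (F2), each $A_\gamma$ has an upper bound $\dn z$. Given a selection map $\varphi$, the sets $\varphi(A_\gamma,\emptyset)$ would form an increasing $\omega_1$-sequence in $L$ whose union contains the uncountable set $\dnR r$.

\begin{proof}[Proof of Proposition \ref{union}]
Suppose that the union $U$ is uncountable. Let $D$ be a countable $\leq_\R$-coinitial subset of $\Si\setminus U$, and let $\gamma$ be any $\preceq$-upper bound of $D$. We show that the nonempty set
\[
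T_\gamma:=\{u\in U:\gamma\prec u\}
\]
has a $\leq_\R$-greatest element.

By (F1), some $X_\alpha$ contains a $\leq_\R$-cofinal subset of $T_\gamma$. So does one of the finitely many intersections whose union is $X_\alpha$, say $Z=\dn x_1\cap\dots\cap\dn x_k$, where $x_1\leq_\R\dots\leq_\R x_k$. Then $\gamma\prec x_i$ for every $i$, and $x_1$ is a $\leq_\R$-upper bound of $T_\gamma$. If $x_1\notin U$, pick $d\in D$ with $d\leq_\R x_1$. Since also $d\preceq\gamma$, we get $d\in Z\subseteq U$, which is false. Hence $x_1\in T_\gamma$, and $x_1$ is its greatest element.

Call this greatest element $m_\gamma$. As $\gamma$ increases, the $m_\gamma$ form a decreasing $\omega_1$-sequence of reals, which is eventually constant by (F1). This is impossible, because $\gamma\prec m_\gamma$ for each $\gamma$.
\end{proof}

\medskip
\noindent{\bf Part 2:} The chain-gap property holds in $L$.
\medskip

Fix a gap $(A,B)$ of $L$. Put $U:=\bigcup A$ and $V:=\bigcap B$, with $V:=\Si$ if $B$ is empty. No $X\in L$ satisfies $U\subseteq X\subseteq V$.

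\begin{lemma}\label{sequences}
Suppose that there are points $u_n\in U$ and $w_n\in\Si\setminus V$, $n<\omega$, such that each generator $X=\dn x$ satisfies
\begin{equation}\label{link}
u_n\in X\text{ for infinitely many }n\ \Longrightarrow\ w_n\in X\text{ for almost all }n.
\end{equation}
Then $(A,B)$ is preserved by the chain $\omega\oplus\omega^*=\{0<1<\dots<1^*<0^*\}$.
\end{lemma}

\begin{proof}
If two sets satisfy \eqref{link}, so do their union and their intersection. Hence every $X\in L$ does. If $u_n\in X$ for only finitely many $n$, let $g(X)$ be the least $m$ such that $u_n\notin X$ for all $n\geq m$. Otherwise let $g(X):=m^*$, where $m$ is least such that $w_n\in X$ for all $n\geq m$. The map $g$ is order-preserving. For each $n$, some $a\in A$ contains $u_n$ and some $b\in B$ omits $w_n$. Then $g(a)>n$ and $g(b)<n^*$, so neither $n$ nor $n^*$ separates $(g[A],g[B])$.
\end{proof}

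\noindent{\bf Case 1.} $U$ is unbounded above in one of the chains $(\Si,\leq_\R)$, $(\Si,\preceq)$.

Every member of $L$ is bounded above in that chain. Send it to the initial segment it generates there. This is an order-preserving map from $L$ to the chain of those initial segments that are bounded above. None of these contains $U$, so the image of $A$ has no upper bound and the gap is preserved.

\medskip
\noindent{\bf Case 2.} $U$ is bounded above in both chains.

By (F2), $U\subseteq\dn z$ for some $z\in\Si$. Call a set $N$ \emph{small} if $N\subseteq X\subseteq V$ for some $X\in L$, and \emph{large} otherwise. The empty set is small by (F3), subsets and finite unions of small sets are small, and $U$ is large. Let $\beta\preceq z$ be the $\preceq$-least point for which $Y:=U\cap\dnW\beta$ is large, and put
\[
H:=\{x\in\Si: Y\cap\dnR x\text{ is large}\},\qquad K:=\{x\in H:\beta\preceq x\}.
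\]
Note that $z\in K$.

\begin{claim}\label{lower}
There are $u_n\in Y$ such that each $x\in\Si\setminus K$ satisfies $u_n\leq x$ for only finitely many $n$.
\end{claim}

\begin{proof}
If $x\notin K$, then $Y\cap\dn x$ is contained in a member of one of the families
\[
\{Y\cap\dnR t: t\in\Si\setminus H\},\qquad \{Y\cap\dnW t: t\prec\beta\}.
\]
Both consist of small sets. The first has a countable cofinal subfamily by (F1), and the second is countable. So there are small sets $N_0,N_1,\dots$ such that, for each $x\notin K$, some $N_m$ contains $Y\cap\dn x$. Since $Y$ is large, we can pick $u_n\in Y\setminus(N_0\cup\dots\cup N_n)$.
\end{proof}

\begin{claim}\label{upper}
There are $w_n\in\Si\setminus V$ such that each $x\in K$ satisfies $w_n\leq x$ for almost all $n$.
\end{claim}

\begin{proof}
Let $y$ be the $\preceq$-least element of $K$, and let $x_0\geq_\R x_1\geq_\R\cdots$ be a $\leq_\R$-coinitial sequence in $K$. Since $\beta\preceq y\preceq x_n$, the set $\dn y\cap\dn x_n$ contains $Y\cap\dnR t$, where $t\in H$ is the smaller of the reals $y$ and $x_n$. Thus $\dn y\cap\dn x_n$ is a large member of $L$, and so it contains a point $w_n\notin V$. If $x\in K$, then $w_n\preceq y\preceq x$ for all $n$, and $w_n\leq_\R x_n\leq_\R x$ for almost all $n$.
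\end{proof}

For $X=\dn x$, the hypothesis of \eqref{link} is false if $x\notin K$, and its conclusion is true if $x\in K$. So Lemma~\ref{sequences} applies, and Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem \ref{kappa}}

Facts (F1)--(F3) remain true; for (F2), $\kappa$ points satisfy the first condition and fewer than $\kappa$ fail the second. Part~2 therefore applies unchanged, except for Claim~\ref{lower}, where we used that $\{t:t\prec\beta\}$ is countable. A countable $\preceq$-cofinal subset would do as well. So we keep the notation of Case~2 and assume that every countable set of predecessors of $\beta$ has a $\preceq$-upper bound $\gamma\prec\beta$. We take $y$ and the $w_n$ from the proof of Claim~\ref{upper}, and choose the $u_n$ afterwards.

\begin{claim}
$w_n\prec\beta$ for almost all $n$.
\end{claim}

\begin{proof}
Each $b\in B$ contains $Y$, so one of the finitely many intersections $\dn z_1\cap\dots\cap\dn z_k$ whose union is $b$ meets $Y$ in a large set. As $Y\cap\dn x$ is small for $x\notin K$, all the $z_i$ belong to $K$. Thus every lower bound of $K$ in $(\Si,\leq)$ lies in $V$, and no $w_n$ is such a bound. Since $w_n\preceq y$, there must be $t_n\in K$ with $t_n<_\R w_n$. In particular $w_n\in H$. For almost all $n$ we have $w_n\leq_\R t_0<_\R w_0\leq_\R y$, hence $w_n\prec y$. Then $w_n\in H\setminus K$, which gives $w_n\prec\beta$.
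\end{proof}

Choose $\gamma\prec\beta$ such that $w_n\preceq\gamma$ for almost all $n$. If $H$ has a $\leq_\R$-least element $h$ and $h\prec\beta$, require also that $h\preceq\gamma$. Now choose the $u_n$ as in Claim~\ref{lower}, replacing the second family by the single small set $Y\cap\dnW\gamma$.

Suppose that $u_n\leq x$ for infinitely many $n$. Then $x\in H$ and $\gamma\prec x$. There is $t\in K$ with $t\leq_\R x$. This is clear if $x\in K$. Otherwise $\gamma\prec x\prec\beta$, so $x$ is not the least element of $H$. By $\kappa$-density, $H\cap\dnR x$ then has $\kappa$ elements, and fewer than $\kappa$ of them precede $\beta$.

For almost all $n$ we now have $w_n\leq_\R t\leq_\R x$ and $w_n\preceq\gamma\prec x$, so $w_n\leq x$. Thus \eqref{link} holds for every generator, and Lemma~\ref{sequences} completes the proof. \qed

\end{document}
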